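\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{fct}[thm]{Fact}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\prf}{\noindent{\sc Proof:}\ }
\newcommand{\rmk}{\noindent{\sc Remark:}\ }
\newcommand{\eop}{\hfill$\dashv$\par\medskip}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Seq}{\operatorname{Seq}}
\newcommand{\cat}{{}^{\frown}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\begin{center}
{\Large\sc The dual-Ramsey property and the generalized Suslin
operation: a short proof}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
In this article we give a short proof of Halbeisen's theorem that the
completely dual-Ramsey sets are closed under the generalized Suslin
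operation $\mathcal A_\kappa$ whenever $\kappa$ is below the
dual-shattering cardinal $\fH$. The proof works directly with closures
and nowhere dense sets. It needs neither the Baire property, nor a
construction of hulls, nor the closure of the completely dual-Ramsey
sets under unions. The additivity of the nowhere dense ideal, which the
original proof quotes, is derived from the definition of $\fH$. Finally,
an appendix reduces the only remaining ingredient, a part of the dual
Ellentuck theorem, to a coloring theorem for finite words.
\end{abstract}

\section{Notations and definitions}

We work in ZFC. A natural number is the set of its predecessors, and
$\cat$ denotes concatenation. For a cardinal $\kappa$ let
$\Seq(\kappa):=\kappa^{<\omega}$, and for $f\in\kappa^\omega$ let
$\bar f(n)$ be the restriction of $f$ to $n$. The {\em generalized Suslin
operation\/} is
\[
\mathcal A_\kappa\{Q_\sigma:\sigma\in\Seq(\kappa)\}
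:=\bigcup_{f\in\kappa^\omega}\ \bigcap_{n\in\omega}Q_{\bar f(n)} .
\]

\subsubsection*{Partitions as maps}

By a {\em partition\/} we mean a partition of $\omega$ into infinitely
many blocks. Number the blocks in the order of their least elements, and
identify the partition with the map sending each $i\in\omega$ to the
number of its block. The set $(\omega)^\omega$ of partitions then becomes
the set $E$ of {\em rigid surjections}, that is, of surjections
$X:\omega\to\omega$ with $\min X^{-1}(0)<\min X^{-1}(1)<\cdots$.

The set $E$ is a monoid under composition, and the coarsenings of $X$
are exactly the members of $EX=\{RX:R\in E\}$. The sets
\[
E_k:=\{R\in E: R(i)=i\text{ for all }i<k\}\qquad(k\in\omega)
\]
form a decreasing sequence of submonoids with $E_0=E$. The set $E_kX$
consists of the coarsenings of $X$ which keep its first $k$ blocks apart.
Let $G_n(i):=\max\{i-n,0\}$, so that $G_nX$ results from $X$ by merging
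the blocks $0,\dots,n$.

\subsubsection*{The dual Ellentuck topology}

The {\em dual Ellentuck topology\/} has the sets $E_kX$ as a base. If
$Z\in E_kX$, then $E_kZ\subseteq E_kX$. Hence the sets $E_mZ$
($m\in\omega$) form a neighborhood base at $Z$. Topological terms, and
the closure operator $\cl$, refer to this topology.

A set $Q\subseteq E$ is {\em completely dual-Ramsey\/} if for all $k$ and
$X$ there is a $Y\in E_kX$ with $E_kY\subseteq Q$ or
$E_kY\cap Q=\emptyset$.

These are the notions of \cite{Ha2} in different notation. There, a
basic open set $(s,X)^\omega$ consists of the coarsenings of $X$ which
induce a given partition $s$ on an initial segment of $\omega$. If $X'$
is the finest such coarsening and $s$ has $k$ blocks, then
$(s,X)^\omega=E_kX'$, and $(s,Y)^\omega=E_kY$ for each $Y$ in this set.
Conversely, $E_kX=(s,X)^\omega$, where $s$ is the partition which $X$
induces on $\min X^{-1}(k)$.

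\subsubsection*{The dual-shattering cardinal}

Two partitions are {\em compatible\/} if they have a common coarsening in
$E$. A maximal family of pairwise incompatible partitions is called
{\em mao}. The {\em dual-shattering cardinal\/} $\fH$ is the least size
of a collection of mao families such that each partition is compatible
with two distinct members of one of these families (cf.\ \cite{Ha1}).

\section{Basic facts}

In this section we record one fact about the topology and one about
$\fH$. The first belongs to the dual Ellentuck theorem of Carlson and
Simpson \cite[Theorem 4.1]{CS}. A proof is included in the Appendix.

\begin{fct}\label{f:CS}
{\rm (a)} Closed sets are completely dual-Ramsey.\\
{\rm (b)} A countable union of nowhere dense sets is nowhere dense.
\end{fct}

If $N$ is nowhere dense, then $\cl(N)$ contains no basic open set. So (a)
implies:
\begin{equation}\label{e:null}
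\text{if $N$ is nowhere dense, each $E_kX$ contains a $Y$ with }
E_kY\cap N=\emptyset .
\end{equation}

The second fact restates the definition of $\fH$ as a distributive law.

\begin{fct}\label{f:H}
Let $\lambda<\fH$. For $\alpha<\lambda$ let $D_\alpha\subseteq E$ be
closed under coarsening and contain a coarsening of every partition. Then
there is a $W\in E$ such that for each $\alpha<\lambda$ we have
$G_nW\in D_\alpha$ for some $n$.
\end{fct}

\prf Let $\mathcal M_\alpha$ be maximal among the pairwise incompatible
subfamilies of $D_\alpha$. Since every partition has a coarsening in
$D_\alpha$, the family $\mathcal M_\alpha$ is mao. Because $\lambda<\fH$,
some $W$ is compatible with just one member $X_\alpha$ of each
$\mathcal M_\alpha$.

Fix $\alpha$, and join two distinct blocks of $W$ by an edge if some block
of $X_\alpha$ meets both. If only finitely many blocks have a neighbor,
then $G_nW\in EX_\alpha\subseteq D_\alpha$ for large $n$, as required.
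Otherwise a proper two-coloring of a spanning forest yields an infinite
set $I$ of blocks, each having a neighbor outside $I$. Merging all blocks
outside $I$ gives a $W'\in EW$ which is incompatible with $X_\alpha$.
Then $W'$, and hence $W$, is compatible with another member of
$\mathcal M_\alpha$, a contradiction.
\eop

\rmk For the description of $\fH$ as a distributivity number cf.\
\cite[Section 2]{Ha1}.

\section{On the generalized Suslin operation}

In this section we prove the theorem. We need a single lemma, in which an
arbitrary basic open set is pulled back to the whole space.

\begin{lm}\label{l:add}
A union of fewer than $\fH$ nowhere dense sets is nowhere dense.
\end{lm}

\prf Otherwise let $\lambda<\fH$ be the least cardinal such that some
union $N=\bigcup_{\alpha<\lambda}N_\alpha$ of nowhere dense sets is dense
in some $E_kX$. By minimality and Fact~\ref{f:CS}(b), we may assume that
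the sets $N_\alpha$ increase, and $\lambda$ has uncountable cofinality.
Define $\psi:E\to E_kX$ by
\[
\psi(R):=\la 0,1,\dots,k-1,R(0),R(1),\dots\ra\circ X .
\]
For $P\in E_k$ we have $\psi(PR)=P\psi(R)$. Thus $\psi[E_mR]=E_m\psi(R)$
for all $m\ge k$, so $\psi$ is continuous and open. Therefore each
$\psi^{-1}[N_\alpha]$ is nowhere dense, and by (\ref{e:null}) every
partition has a coarsening in
\[
D_\alpha:=\{W\in E:\psi[EW]\cap N_\alpha=\emptyset\}.
\]
These sets are closed under coarsening and decrease with $\alpha$. Take
$W$ as in Fact~\ref{f:H}. A single $n$ satisfies $G_nW\in D_\alpha$ for
cofinally many $\alpha$, and hence for all $\alpha$. Now $\psi[EG_nW]$ is
a nonempty open subset of $E_kX$ which misses $N$, a contradiction.
\eop

\rmk The statement is due to Halbeisen \cite[Lemma 2.2]{Ha1} and dualizes
a result of Plewik \cite{Pl}. One step in the arXiv version of \cite{Ha1}
does not hold as written. It places, inside an arbitrary dense open set,
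a nonempty set which together with $X$ contains every $Y$ such that
$G_nY\in EX$ for some $n$. But the partitions without finite blocks form
a dense open set, and every $X$ has such a $Y$ in which $\{0\}$ is a
block. The map $\psi$ and the minimal choice of $\lambda$ avoid this
step. Treating $k$ blocks as the letters of an alphabet goes back to
\cite{CS}. For the transfer of Ramsey properties along continuous
quasi-open maps see \cite{UY}.
\medskip

Now we come to Theorem 3.5 of \cite{Ha2}.

\begin{thm}\label{t:main}
If $\kappa<\fH$ and the sets $Q_\sigma\subseteq(\omega)^\omega$, for
$\sigma\in\Seq(\kappa)$, are completely dual-Ramsey, then so is
$A:=\mathcal A_\kappa\{Q_\sigma:\sigma\in\Seq(\kappa)\}$.
\end{thm}

\prf Let $A_\sigma$ be the union of the sets
$\bigcap_{n\in\omega}Q_{\bar f(n)}$ over all $f\in\kappa^\omega$ extending
$\sigma$. Then $A_\emptyset=A$, $A_\sigma\subseteq Q_\sigma$ and
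$A_\sigma=\bigcup_{\alpha<\kappa}A_{\sigma\cat\alpha}$. Put
\[
N_\sigma:=\cl(A_\sigma)\setminus
\Bigl(Q_\sigma\cap\bigcup_{\alpha<\kappa}\cl(A_{\sigma\cat\alpha})\Bigr).
\]

To see that $N_\sigma$ is nowhere dense, we shrink a given nonempty open
set $V$ to a nonempty open set which misses $N_\sigma$. We may assume
$V\subseteq\cl(A_\sigma)$, since otherwise $V\setminus\cl(A_\sigma)$ will
do. As $Q_\sigma$ is completely dual-Ramsey, we can shrink $V$ so that it
lies inside or outside $Q_\sigma$. It lies inside, because it meets
$A_\sigma$. Further, $A_\sigma\cap V$ is dense in $V$, so by
Lemma~\ref{l:add} some $A_{\sigma\cat\alpha}\cap V$ is somewhere dense.
Shrink $V$ once more so that $V\subseteq\cl(A_{\sigma\cat\alpha})$. Now
$V$ misses $N_\sigma$.

Hence $N:=\bigcup_\sigma N_\sigma$ is nowhere dense, by Lemma~\ref{l:add}
(by Fact~\ref{f:CS}(b) if $\kappa$ is finite). If $Z\notin N$ and
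$Z\in\cl(A_\sigma)$, then $Z\in Q_\sigma$ and
$Z\in\cl(A_{\sigma\cat\alpha})$ for some $\alpha$. Starting from
$Z\in\cl(A)\setminus N$ and repeating this step, we get an
$f\in\kappa^\omega$ with $Z\in Q_{\bar f(n)}$ for all $n$. Thus
\[
\cl(A)\setminus N\ \subseteq\ A\ \subseteq\ \cl(A).
\]
By (\ref{e:null}) and Fact~\ref{f:CS}(a), each $E_kX$ contains a $Y$ such
that $E_kY$ misses $N$ and lies inside or outside $\cl(A)$. Accordingly,
$E_kY$ lies inside or outside $A$.
\eop

\rmk The sets $A_\sigma$ and the recursive choice of a branch come from
the classical argument of Nikodym \cite{Ni} and Marczewski \cite{Sz}
(cf.\ \cite[Section 29]{Ke}). The proof in \cite{Ha2} follows Marczewski's
scheme, as do abstract treatments of the case $\kappa=\omega$ such as
\cite{DMN}. In that scheme one first provides a measurable hull for every
set and shows that unions of $\kappa$ measurable sets are measurable.
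Then the exceptional sets are measurable, and they are null because the
hulls are minimal.

Above, closures take the place of hulls, and the exceptional sets are
shown to be nowhere dense directly, so these preparations drop out. Given
the results which \cite{Ha2} quotes, the last proof alone replaces all
five items 3.1--3.5 of that paper.
\medskip

\rmk For the ordinary Ramsey property the theorem is due to Matet
\cite{Mt}. It is extended to semiselective ideals in
\cite[Proposition 4.6]{CDH}.
\medskip

As in \cite{Ha2}, a theorem of \cite{CS} follows.

\begin{cor}
Subsets of $E$ which are analytic in the topology of pointwise convergence
are completely dual-Ramsey.
\end{cor}

\prf Such a set results by $\mathcal A_\omega$ from pointwise closed sets.
These are closed in the dual Ellentuck topology too, since the members of
$E_mZ$ agree with $Z$ below $\min Z^{-1}(m)$. So they are completely
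dual-Ramsey by Fact~\ref{f:CS}(a). Now apply the last proof with
$\kappa=\omega$, where Fact~\ref{f:CS}(b) serves in place of
Lemma~\ref{l:add}.
\eop

\section{Appendix}

To show that nothing about the Suslin operation is hidden in
Fact~\ref{f:CS}, we derive it from the following theorem on finite words.
This is Theorem 6.3 of \cite{CS}, in the form stated in
\cite[Section 1.1]{DKT}; for $m\le1$ it is the pigeonhole principle. If
$w$ is a word containing the variable $v$, then $w(a)$ results from $w$ by
replacing each $v$ with $a$.

\begin{fct}\label{f:words}
For each $m\in\omega$ and each two-coloring of $m^{<\omega}$ there are a
word $c\in m^{<\omega}$ and finite words $w_0,w_1,\dots$ over
$m\cup\{v\}$, each beginning with $v$, such that all words
\[
c\cat w_0(a_0)\cat\cdots\cat w_{n-1}(a_{n-1})\qquad(n\in\omega,\ a_i<m)
\]
have the same color.
\end{fct}

Call a finite initial segment $p$ of a member of $E$ a {\em stem}. If $p$
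has length $n$ and range $m$, let $\hat p:=p\cat\la m,m+1,\dots\ra$, and
let $[p]$ be the set of all $R\in E$ extending $p$. Then
\begin{equation}\label{e:stem}
[p]=E_m\,\hat p=\hat p\,E_n .
\end{equation}
Indeed, both products are contained in $[p]$. Conversely, each $R\in[p]$
equals $P\hat p$, where $P:=\la0,\dots,m-1,R(n),R(n+1),\dots\ra\in E_m$.
It also equals $\hat p\,T$, where $T\in E_n$ is given by
$T(i):=\min\hat p^{-1}(R(i))$ for $i\ge n$.

Say that $N\subseteq E$ is {\em $m$-null\/} if each $E_mX$ contains a $Y$
with $E_mY\cap N=\emptyset$.

\begin{lm}\label{l:fusion}
If $N_m$ is $m$-null for every $m\ge k$, then each $E_kX$ contains a $Y$
such that $EY\cap N_m=\emptyset$ for all $m\ge k$.
\end{lm}

\prf Let $p$ be a stem of length $n$ and range $m\ge k$, and let $Z\in E$.
Choose $P\in E_m$ such that $E_mP\hat pZ$ misses $N_m$. By (\ref{e:stem}),
$P\hat p=\hat p\,T$ for some $T\in E_n$, and then $[p]TZ$ misses $N_m$.
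This remains true if $TZ$ is replaced by a member of $E_nTZ$, because
$[p]E_n=[p]$.

There are finitely many stems of each length. So, starting with $Y_k:=X$,
we find $Y_{n+1}=T_nY_n$ with $T_n\in E_n$ such that $[p]Y_{n+1}$ misses
$N_m$ for all stems $p$ of length $n$ and range $m\ge k$.

For $j\ge n$, multiplying $T_j\cdots T_n$ on the left by
$T_{j+1},T_{j+2},\dots$ does not change it up to and including the first
occurrence of the value $j$. Hence these products converge pointwise to a
member of $E_n$. So the $Y_n$ converge to a partition $Y$ with
$Y\in E_nY_n$ for all $n\ge k$.

Given $R\in E$ and $m\ge k$, take a stem $p$ of $R$ with range $m$. Its
length $n$ is at least $m$, and $RY\in[p]Y\subseteq[p]Y_{n+1}$. Thus
$RY\notin N_m$.
\eop

\noindent{\sc Proof of Fact~\ref{f:CS}:} (a) Let $S$ be closed. Call $Z$
{\em $m$-small\/} if $E_mZ\cap S=\emptyset$, and {\em $m$-large\/} if no
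member of $E_mZ$ is $m$-small. Both properties pass from $Z$ to all
members of $E_mZ$. It follows that the partitions having neither property
form an $m$-null set.

We claim that the set $M_m$ of partitions which are $m$-large but not
$(m+1)$-large is $m$-null. Let $X$ be given. If some $Y\in E_mX$ is
$m$-small, then $E_mY$ misses $M_m$. So let $X$ be $m$-large. By
Lemma~\ref{l:fusion}, after passing to a member of $E_mX$, we may assume
that each member of $EX$ is of one of two types, $(m+1)$-small or
$(m+1)$-large.

For $u\in m^{<\omega}$ let $p_u:=\la0,\dots,m-1\ra\cat u\cat\la m\ra$. By
(\ref{e:stem}), all members of $[p_u]X$ have the type of $\hat p_uX$.
Color $u$ by this type, apply Fact~\ref{f:words}, and put
\[
W:=\la0,\dots,m-1\ra\cat c\cat w_0(m)\cat w_1(m+1)\cat\cdots\ \in E_m .
\]
For $R\in E_m$ let $n$ be least with $R(m+n)=m$. Then $a_i:=R(m+i)<m$ for
$i<n$. Since $w_n$ begins with $v$, the partition $RW$ extends $p_u$ for
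$u=c\cat w_0(a_0)\cat\cdots\cat w_{n-1}(a_{n-1})$. Hence all members of
$E_mWX$ have the same type. If they were $(m+1)$-small, none of them would
be in $S$, and $WX$ would be $m$-small, although $X$ is $m$-large. So they
are $(m+1)$-large, and $E_mWX$ misses $M_m$. This proves the claim.

Now let $k$ and $X$ be given. If $X$ is not $k$-large, there is a
$Y\in E_kX$ with $E_kY\cap S=\emptyset$. Otherwise Lemma~\ref{l:fusion}
gives a $Y\in E_kX$ such that $EY$ misses $M_m$ for all $m\ge k$. Each
$Z\in E_kY$ is $k$-large, and so by induction $m$-large for all $m\ge k$.
Thus every neighborhood of $Z$ meets $S$. As $S$ is closed,
$E_kY\subseteq S$.

(b) By (a), which implies (\ref{e:null}), a nowhere dense set is $m$-null
for every $m$. Given $k$ and $X$, enumerate the countably many sets as
$N_k,N_{k+1},\dots$ and apply Lemma~\ref{l:fusion}. This yields an open
set $E_kY\subseteq E_kX$ which misses all of them.
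\eop

\rmk The method of this appendix is not new. It is the combinatorial
forcing of \cite{GP} and \cite{El}, as adapted to partitions in \cite{CS}
and \cite[Chapter 5]{To}.

\end{document}
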